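\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\cL}{\mathscr L}
\newcommand{\cI}{\mathscr I}
\newcommand{\cO}{\mathscr O}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\wX}{\widetilde X}
\newcommand{\leexc}{\le_{\mathrm{exc}}}
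\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}

\title[Beta constants and subschemes in arbitrary position]
{Beta Constants and Diophantine Approximation to Closed Subschemes in Arbitrary Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vojta extended the Ru--Vojta inequality to closed subschemes that weakly intersect properly. We prove a version for arbitrary closed subschemes. The coefficient $1+\epsilon$ of the height becomes $e+1+\epsilon$, where $e$ is an excess dimension of intersection that vanishes in Vojta's setting. This coefficient is best possible for every $e$ and in every dimension. For divisors in $m$-subgeneral position on a variety of dimension $n$ we obtain $m-n+1+\epsilon$, which solves a problem stated by He and Ru. On surfaces we also prove the analogue for beta constants of a weighted inequality of Heier and Levin.
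\end{abstract}

\maketitle

Throughout this introduction, $k$ is a number field or $\CC$, $X$ is a complete variety of dimension $n\ge1$ over $k$, and $\cL$ is a big line sheaf on $X$. We fix nonempty proper closed subschemes $Y_1,\dots,Y_q$ of $X$, not necessarily distinct, with ideal sheaves $\cI_1,\dots,\cI_q$.

\begin{definition}\label{d:beta}
The \textbf{beta constant} of a nonempty proper closed subscheme $Y$ with ideal sheaf $\cI$ is
\begin{equation}
\beta(\cL,Y)=\liminf_{N\to\infty}
\frac{\sum_{m\ge1}h^0(X,\cL^N\otimes\cI^m)}{N\,h^0(X,\cL^N)}.
\end{equation}
\end{definition}

Following \cite[Defs.~2.9 and 3.1]{V}, the $Y_i$ \textbf{weakly intersect properly} if the following holds at each point $x$ lying on at least two of them. There is a regular sequence in $\cO_{X,x}$, divided into disjoint blocks indexed by those $i$ with $x\in Y_i$, such that $(\cI_i)_x$ is generated by monomials in the elements of the $i$th block. The main result of that paper is the following.

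\begin{theorem}[{\cite[Thm.~0.9]{V}}]\label{t:V}
Suppose that $Y_1,\dots,Y_q$ weakly intersect properly, and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] \textup{\textbf{(Arithmetic part)}} Let $k$ be a number field, $S$ a finite set of its places, and $C\in\RR$. Then
\[
\sum_{i=1}^q\beta(\cL,Y_i)\,m_S(Y_i,x)\le(1+\epsilon)h_\cL(x)+C
\]
for all $x\in X(k)$ outside some proper Zariski-closed subset of $X$.
\item[(b)] \textup{\textbf{(Analytic part)}} Let $k=\CC$. For some proper Zariski-closed $Z\subset X$, every nonconstant holomorphic $f\colon\CC\to X$ with $f(\CC)\not\subseteq Z$ satisfies
\[
\sum_{i=1}^q\beta(\cL,Y_i)\,m_f(Y_i,r)\leexc(1+\epsilon)T_{f,\cL}(r).
\]
\end{enumerate}
\end{theorem}

The case of properly intersecting Cartier divisors is the theorem of \cite{RV}, which builds on \cite{A}. The case in which each ideal is generated by a block of a regular sequence is due to \cite{RW22}.

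Our aim is to remove the hypothesis on the position of the $Y_i$. The proofs just mentioned rest on a lemma of Autissier about regular sequences, and that lemma fails when the intersections are too large. Already for divisors in subgeneral position, the extension of the Ru--Vojta theorem is listed as an open problem in \cite[\S1]{HR}. Some loss in the coefficient of the height is unavoidable, and the following integer measures it.

\begin{definition}\label{d:e}
Let $\wX\to X$ be the blowing-up of $\cI_1\cdots\cI_q$, and let $E_i$ be the effective Cartier divisor on $\wX$ defined by $\cI_i\cO_{\wX}$. The \textbf{excess} of $Y_1,\dots,Y_q$ is
\begin{equation}
e(Y_1,\dots,Y_q)=\max_I\Bigl(|I|-\codim_{\wX}\bigcap_{i\in I}E_i\Bigr)\in\NN,
\end{equation}
where $I$ runs over the nonempty subsets of $\{1,\dots,q\}$ for which the intersection is nonempty.
\end{definition}

Our main theorem is as follows.

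\begin{theorem}\label{t:main}
Let $Y_1,\dots,Y_q$ be arbitrary, let $e$ be their excess, and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] \textup{\textbf{(Arithmetic part)}} Let $k$ be a number field, $S$ a finite set of its places, and $C\in\RR$. Then
\begin{equation}\label{e:maina}
\sum_{i=1}^q\beta(\cL,Y_i)\,m_S(Y_i,x)\le(e+1+\epsilon)h_\cL(x)+C
\end{equation}
for all $x\in X(k)$ outside some proper Zariski-closed subset of $X$.
\item[(b)] \textup{\textbf{(Analytic part)}} Let $k=\CC$. For some proper Zariski-closed $Z\subset X$, every nonconstant holomorphic $f\colon\CC\to X$ with $f(\CC)\not\subseteq Z$ satisfies
\begin{equation}\label{e:mainb}
\sum_{i=1}^q\beta(\cL,Y_i)\,m_f(Y_i,r)\leexc(e+1+\epsilon)T_{f,\cL}(r).
\end{equation}
\end{enumerate}
\end{theorem}

The number $e+1$ cannot be lowered for any $n\ge1$ and $e\ge0$ (Proposition~\ref{p:sharp}).

Recall that effective Cartier divisors $D_1,\dots,D_q$ are in \textbf{$m$-subgeneral position} if every nonempty intersection $\bigcap_{i\in I}D_i$ has dimension at most $m-|I|$. Since $\wX=X$ for Cartier divisors, this says exactly that $e\le m-n$.

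\begin{corollary}\label{c:sub}
For nonzero effective Cartier divisors in $m$-subgeneral position on any complete variety of dimension $n$, the conclusions of Theorem~\ref{t:V} hold with $m-n+1+\epsilon$ in place of $1+\epsilon$. The number $m-n+1$ is best possible for all $m\ge n\ge1$.
\end{corollary}

Subschemes that weakly intersect properly have excess $0$ (Proposition~\ref{p:bounds}), so Theorem~\ref{t:main} contains Theorem~\ref{t:V}. It also contains the inequality of \cite{RW17},
\[
\sum_{i=1}^q m_S(Y_i,x)\le\Bigl(\ell\max_i\beta(\cL,Y_i)^{-1}+\epsilon\Bigr)h_\cL(x),
\]
in which $\ell$ is the largest number of the $Y_i$ having a common point. Indeed, $e+1\le\ell$ always. As observed in \cite{V}, Theorem~\ref{t:V} does not cover that inequality.

Subgeneral position is better understood when $\cL$ is ample and $\beta(\cL,Y_i)$ is replaced by its lower bound $\epsilon_{Y_i}(\cL)/(n+1)$, where $\epsilon_{Y_i}(\cL)$ is the Seshadri constant. In this normalization \cite{HR} obtained the coefficient $m-n+1$, and \cite{RZW} recently lowered it to Nochka's value $(2m-n+1)/(n+1)$. The latter result is stronger than ours for divisors proportional to $\cL$. Corollary~\ref{c:sub} shows that it has no analogue for beta constants when $m>n\ge2$. In a different direction, \cite{HLX} proved an inequality with beta constants for nested subschemes on a surface, under a regular sequence hypothesis.

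There is also a weighted inequality with Seshadri constants for arbitrary subschemes \cite[Thm.~1.2]{HL}. Its authors remark that it is not clear how to extend their results to beta constants. We can do this for the weighted inequality on surfaces. For nonzero $\bc=(c_1,\dots,c_q)\in\RR_{\ge0}^q$ put
\[
\Delta(\bc)=\max_{T}\ \frac1{\codim T}\sum_{i:\ T\subseteq\Supp E_i}c_i,
\]
where $T$ runs over the irreducible proper closed subsets of $\wX$. For divisors this is the constant of Heier and Levin.

\begin{theorem}\label{t:surf}
Suppose that $n=2$, and let $\bc\in\RR_{\ge0}^q$ be nonzero. Then both parts of Theorem~\ref{t:main} hold with $c_i\beta(\cL,Y_i)$ in place of $\beta(\cL,Y_i)$ and $\Delta(\bc)$ in place of $e+1$.
\end{theorem}

For instance, take divisors on a surface such that no two share a component and at most $\ell\ge2$ pass through any point. With all $c_i=1$, the coefficient is then at most $\ell/2+\epsilon$.

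\begin{remark}
One always has $\Delta(1,\dots,1)\le e+1$, so Theorem~\ref{t:surf} refines Theorem~\ref{t:main} for surfaces. We have not been able to decide whether Theorem~\ref{t:surf} remains true for $n\ge3$.
\end{remark}

The proofs separate into a geometric statement and a diophantine one. They are linked by the following notion.

\begin{definition}\label{d:adm}
A vector $\bc\in\RR_{\ge0}^q$ is \textbf{admissible} if, after base change to $\bar k$,
\begin{equation}\label{e:adm}
\sum_{i=1}^q c_i\,\ord_G(Y_i)\,\beta(\cL,Y_i)\le\beta(\pi^*\cL,G)
\end{equation}
for every nonsingular projective model $\pi\colon W\to X$ that dominates $\wX$ and every prime divisor $G$ on $W$. Here $\ord_G(Y_i)$ is the multiplicity of $G$ in the pull-back of $E_i$.
\end{definition}

\begin{theorem}\label{t:adm}
\leavevmode
\begin{enumerate}
\item[(a)] Let $I\subseteq\{1,\dots,q\}$ be nonempty, let $\mathbf 1_I$ be its indicator vector, and let $e_I$ be the excess of $(Y_i)_{i\in I}$. Then $\mathbf 1_I/(e_I+1)$ is admissible.
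\item[(b)] If $n=2$, then $\bc/\Delta(\bc)$ is admissible for all nonzero $\bc\in\RR_{\ge0}^q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:gen}
Let $\mathscr A$ be a nonempty finite set of admissible vectors. Then parts \textup{(a)} and \textup{(b)} of Theorem~\ref{t:V} hold for arbitrary $Y_1,\dots,Y_q$ if their left-hand sides are replaced, respectively, by
\[
\sum_{v\in S}\max_{\bc\in\mathscr A}\sum_{i=1}^q c_i\beta(\cL,Y_i)\lambda_{Y_i,v}(x)
\]
and
\[
\int_0^{2\pi}\max_{\bc\in\mathscr A}\sum_{i=1}^q c_i\beta(\cL,Y_i)
\lambda_{Y_i}\bigl(f(r\exp(\sqrt{-1}\,\theta))\bigr)\frac{d\theta}{2\pi}.
\]
\end{theorem}

Together these give more than Theorems~\ref{t:main} and~\ref{t:surf}, since the subfamily or the weights may vary with the place and the point.

Theorem~\ref{t:gen} follows quickly from the Ru--Vojta theorem on a log resolution, so the substance lies in Theorem~\ref{t:adm}. The right-hand side of \eqref{e:adm} is the expected order of vanishing along $G$ studied in \cite{BJ}. For two properly intersecting divisors, an inequality of this type appears in \cite[\S3]{HLX}.

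The paper is organized as follows. Section~\ref{s:not} fixes notation. Section~\ref{s:aut} contains the key step: without regular sequences, Autissier's lemma survives up to an $(e+1)$st power. Section~\ref{s:fil} deduces Theorem~\ref{t:adm}a, and Section~\ref{s:surf} proves Theorem~\ref{t:adm}b by means of Zariski decompositions. Section~\ref{s:end} completes the proofs of the theorems above. Section~\ref{s:exc} bounds the excess by data on $X$, and Section~\ref{s:ex} shows that the coefficients are sharp.

\section{Notation and Conventions}\label{s:not}

We write $\NN=\{0,1,2,\dots\}$ and order $\NN^q$ componentwise. All fields have characteristic $0$, and varieties are geometrically integral. (This costs nothing: on an integral scheme of finite type over $k$ that is not geometrically integral, the $k$-points are not Zariski dense.) A \textbf{model} of $X$ is a variety with a proper birational morphism to $X$. The codimension of a closed set is the least codimension of its components. Beta constants, the excess, and $\Delta(\bc)$ are unchanged by algebraic extension of the ground field.

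Weil functions $\lambda_{Y,v}$ and $\lambda_Y$ for closed subschemes, and the proximity functions $m_S$ and $m_f$ formed from them, are as in \cite{S} and \cite[\S8]{V}. Up to bounded functions they are additive, nonnegative, and compatible with pull-back. An inequality written with $\leexc$ holds for all $r>0$ outside a set of finite Lebesgue measure. Numbered references to \cite{V} are to the preprint version dated 19 September 2020.

If $\pi\colon W\to X$ is a model, then $H^0(X,\cL^N)$ is a subspace of $H^0(W,\pi^*\cL^N)$ of codimension $O(N^{n-1})$ \cite[Lemma~5.2c]{V}. Since $\cL$ is big, the ratio of the two dimensions tends to $1$.

\section{The Autissier Property up to a Power}\label{s:aut}

We begin with notation taken from \cite{A} and \cite[\S2]{V}.

\begin{definition}
A nonempty set $N\subseteq\NN^q$ is \textbf{saturated} if $N+\NN^q\subseteq N$. Let $\phi_1,\dots,\phi_q$ be elements of a ring. For a saturated set $N$ and for $\ba\in\NN^q$, we define the ideals
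\[
\cI(N)=\bigl(\phi_1^{b_1}\cdots\phi_q^{b_q}:\bb\in N\bigr)
\qquad\text{and}\qquad
\fq_\ba=\bigl(\phi_1^{a_1+1},\dots,\phi_q^{a_q+1}\bigr).
\]
\end{definition}

Clearly $\cI(N)\subseteq\bigcap_{\ba\notin N}\fq_\ba$. If $N$ has finite complement and the $\phi_i$ form a regular sequence, then equality holds. This is the parametric decomposition of \cite{HRS}, and by \cite{GS} it essentially characterizes regular sequences. The next lemma bounds the failure of equality in terms of the Koszul homology $H_j(\phi_1,\dots,\phi_q;A)$. Multiplying annihilators along a resolution is a familiar device; compare \cite{Ro}.

\begin{lemma}\label{l:power}
Let $A$ be an algebra over a field $k$, let $\phi_1,\dots,\phi_q\in A$, and let $e\in\NN$. Assume that $H_j(\phi_1,\dots,\phi_q;A)=0$ for all $j>e$. Then
\begin{equation}
\Bigl(\bigcap_{\ba\notin N}\fq_\ba\Bigr)^{e+1}\subseteq\cI(N)
\end{equation}
for every saturated set $N\subseteq\NN^q$ with finite complement.
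\end{lemma}

\begin{proof}
Put $\Lambda=\NN^q\setminus N$ and $\fa=\bigcap_{\ba\in\Lambda}\fq_\ba$. Give $P=k[u_1,\dots,u_q]$ its $\NN^q$-grading, and make $A$ a $P$-algebra by $u_i\mapsto\phi_i$. Let $\mathscr C$ be the class of $\NN^q$-graded $P$-modules $M$ with $\dim_kM<\infty$ and $M_\bb=0$ for all $\bb\notin\Lambda$. If $\ba\in\Lambda$ and $\bb\le\ba$, then $\bb\in\Lambda$. Hence $\mathscr C$ contains
\[
Q_\ba=P/(u_1^{a_1+1},\dots,u_q^{a_q+1})\qquad\text{for all }\ba\in\Lambda.
\]
The Koszul resolution of $Q_\ba$ gives
\[
\Tor_j^P(Q_\ba,A)=H_j(\phi_1^{a_1+1},\dots,\phi_q^{a_q+1};A).
\]
This $A$-module is killed by $\fq_\ba$ \cite[Thm.~16.4]{M}, so
\begin{equation}\label{e:kill}
\fa\cdot\Tor_j^P(Q_\ba,A)=0\qquad\text{for all }\ba\in\Lambda\text{ and }j\ge0.
\end{equation}
Similarly $\Tor_{e+1}^P(k,A)=H_{e+1}(\phi_1,\dots,\phi_q;A)=0$, where $k=P/(u_1,\dots,u_q)$. Every module in $\mathscr C$ has a finite filtration with quotients $k$. Therefore
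\begin{equation}\label{e:top}
\Tor_{e+1}^P(M,A)=0\qquad\text{for all }M\in\mathscr C.
\end{equation}

Next we embed a given $M\in\mathscr C$ in a finite direct sum of modules $Q_\ba$ with $\ba\in\Lambda$. For $\ba\in\Lambda$ and a linear form $\lambda$ on $M_\ba$, define $M\to Q_\ba$ on homogeneous elements $y\in M_\bb$ by
\[
y\longmapsto
\begin{cases}
\lambda(u^{\ba-\bb}y)\,u^\bb&\text{if }\bb\le\ba,\\
0&\text{otherwise.}
\end{cases}
\]
This map is graded and $P$-linear, and it sends $y\in M_\ba$ to $\lambda(y)u^\ba$. Let $\ba$ run over $\Lambda$ and $\lambda$ over a basis of the dual of $M_\ba$. The resulting map to the direct sum $Q$ of the targets is injective in every degree. We obtain an exact sequence
\[
0\to M\to Q\to M'\to0\qquad\text{with }M'\in\mathscr C.
\]

We now show, by descending induction on $j\le e+1$, that $\fa^{e+1-j}$ kills $\Tor_j^P(M,A)$ for all $M\in\mathscr C$. The case $j=e+1$ is \eqref{e:top}. For $0\le j\le e$, consider the exact sequence of $A$-modules
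\[
\Tor_{j+1}^P(M',A)\to\Tor_j^P(M,A)\to\Tor_j^P(Q,A).
\]
The left term is killed by $\fa^{e-j}$ by induction, and the right term is killed by $\fa$ by \eqref{e:kill}. So the middle term is killed by $\fa^{e+1-j}$.

Finally take $j=0$ and $M=P/(u^\bb:\bb\in N)$. Then $M\in\mathscr C$ and $M\otimes_PA=A/\cI(N)$, which proves the lemma.
\end{proof}

\begin{remark}
In the situation of Lemma~\ref{l:power}, let $N_1,\dots,N_p$ be saturated sets with finite complement. If $\ba\notin N_1\cap\dots\cap N_p$, then $\fq_\ba$ contains one of the $\cI(N_j)$. Hence
\[
\bigl(\cI(N_1)\cap\dots\cap\cI(N_p)\bigr)^{e+1}\subseteq\cI(N_1\cap\dots\cap N_p),
\]
with an exponent independent of $p$. For $e=0$ this is the conclusion of \cite[Lemme~3.3]{A}, which \cite{V} calls the Autissier property.
\end{remark}

In a Cohen--Macaulay ring, the vanishing of Koszul homology is governed by the height of $(\phi_1,\dots,\phi_q)$. The local rings of $\wX$ need not be Cohen--Macaulay, even when $X$ is nonsingular. As in the theory of linkage, we therefore view them as components of complete intersections.

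\begin{lemma}\label{l:link}
Let $R$ be a local ring of a variety over $k$, and let $f_1,\dots,f_q$ generate a proper ideal of $R$ of height $r$. Then there are a Cohen--Macaulay local $k$-algebra $A$, a prime $\fp\subset A$ with $A/\fp\cong R$, lifts $\phi_i\in A$ of the $f_i$, and an element $\delta\in A\setminus\fp$, such that $\delta\fp=0$ and $(\phi_1,\dots,\phi_q)$ has height at least $r$.
\end{lemma}

\begin{proof}
Write $R=B/\fP$ with $B$ a regular local $k$-algebra, and let $h$ be the height of $\fP$. Choose $g_1,\dots,g_h\in\fP$ successively, so that $g_j$ lies in no minimal prime of $(g_1,\dots,g_{j-1})$ and not in the ideal
\[
B\cap\bigl((g_1,\dots,g_{j-1})+\fP^2\bigr)B_\fP.
\]
For $j\le h$ none of these ideals contains $\fP$, and at most one of them is not prime, so prime avoidance applies. The $g_j$ generate an ideal of height $h$, and they generate the maximal ideal of the regular local ring $B_\fP$. Thus $A=B/(g_1,\dots,g_h)$ is Cohen--Macaulay, and $\fp=\fP A$ satisfies $\fp A_\fp=0$. Since $\fp$ is finitely generated, this gives $\delta$.

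Now choose the lifts successively, so that $\phi_j$ avoids those minimal primes of $(\phi_1,\dots,\phi_{j-1})$ that do not contain $\fp$. To do so, take any lift $\phi$ of $f_j$ and an element $g\in\fp$ outside these finitely many primes. Each of them contains $\phi+tg$ for at most one $t\in k$, and $k$ is infinite.

By induction on $j$, a prime that contains $\phi_1,\dots,\phi_j$ but not $\fp$ has height at least $j$. A prime that contains $\phi_1,\dots,\phi_q$ and $\fp$ has height at least $r$, because its image in $R$ does. As $q\ge r$ by Krull's theorem, the lemma follows.
\end{proof}

The two lemmas will be used through the following consequence.

\begin{proposition}\label{p:point}
Let $R$ be a local ring of a variety over $k$, and let $f_1,\dots,f_q$ be nonzero elements generating a proper ideal of height at least $q-e$, where $e\in\NN$. Let $\nu$ be a $\ZZ$-valued valuation of the fraction field, nonnegative on $R$, such that $t_i=\nu(f_i)>0$ for all $i$. Then there is a constant $\gamma\ge0$ with the following property. For every nonzero $s\in R$ there is an $\ba\in\NN^q$ such that
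\begin{equation}\label{e:point}
s\notin(f_1^{a_1+1},\dots,f_q^{a_q+1})
\qquad\text{and}\qquad
\sum_{i=1}^qt_ia_i\le(e+1)(\nu(s)+\gamma).
\end{equation}
\end{proposition}

\begin{proof}
Take $A$, $\fp$, $\phi_i$, and $\delta$ from Lemma~\ref{l:link}. Let $\bar\delta\ne0$ be the image of $\delta$ in $R$, and put $\gamma=\nu(\bar\delta)$. Since $A$ is Cohen--Macaulay, the ideal $(\phi_1,\dots,\phi_q)$ contains a regular sequence of length at least $q-e$. Hence $H_j(\phi_1,\dots,\phi_q;A)=0$ for $j>e$ \cite[Thms.~16.8 and 17.4]{M}.

Given $s$, put $x=(e+1)(\nu(s)+\gamma)$ and
\[
N=\Bigl\{\bb\in\NN^q:\sum t_ib_i>x\Bigr\}.
\]
This set is saturated and has finite complement. Suppose that no $\ba$ satisfies \eqref{e:point}, and let $\tilde s\in A$ lift $s$. For every $\ba\notin N$ we then have $\tilde s\in\fq_\ba+\fp$, and so $\delta\tilde s\in\fq_\ba$. Lemma~\ref{l:power} gives $(\delta\tilde s)^{e+1}\in\cI(N)$. Thus $(\bar\delta s)^{e+1}$ is an $R$-linear combination of monomials in the $f_i$, each of valuation greater than $x$. But its valuation equals $x$, a contradiction.
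\end{proof}

\section{Filtrations and Valuations}\label{s:fil}

The next proposition takes the place of Autissier's concavity theorem. It is proved by removing one dimension at a time.

\begin{proposition}\label{p:fil}
Keep the notation of Proposition~\ref{p:point}. For a finite-dimensional $k$-subspace $V\subseteq R$, put
\[
\sigma_i(V)=\sum_{m\ge1}\dim(V\cap f_i^mR),
\qquad
\sigma(V)=\sum_{m\ge1}\dim\{s\in V:\nu(s)\ge m\}.
\]
Then
\begin{equation}\label{e:fil}
\sum_{i=1}^qt_i\,\sigma_i(V)\le(e+1)\bigl(\sigma(V)+\gamma\dim V\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The sums are finite, since each involves a decreasing chain of subspaces of $V$ with zero intersection. We use induction on $\dim V$, the case $V=0$ being trivial.

Choose a nonzero $s\in V$ with $\nu(s)$ minimal, and let $\ba$ satisfy \eqref{e:point}. The subspace $V\cap(f_1^{a_1+1},\dots,f_q^{a_q+1})$ does not contain $s$, so it lies in a hyperplane $V'$ of $V$.

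For $m>a_i$ we have $V\cap f_i^mR=V'\cap f_i^mR$. For $1\le m\le a_i$ the dimensions of these two spaces differ by at most $1$. Hence
\[
\sigma_i(V)-\sigma_i(V')\le a_i.
\]
On the other hand, for $1\le m\le\nu(s)$ the $m$th terms of $\sigma(V)$ and $\sigma(V')$ are $\dim V$ and $\dim V-1$. Every other term of $\sigma(V)$ is at least the corresponding term of $\sigma(V')$. Hence
\[
\sigma(V)-\sigma(V')\ge\nu(s).
\]
With \eqref{e:point}, these estimates give
\[
\sum_it_i\bigl(\sigma_i(V)-\sigma_i(V')\bigr)
\le\sum_it_ia_i
\le(e+1)\bigl(\sigma(V)-\sigma(V')+\gamma\bigr).
\]
Adding \eqref{e:fil} for $V'$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adm}a]
We may assume that $k$ is algebraically closed. A model that dominates $\wX$ also dominates the blowing-up of $\prod_{i\in I}\cI_i$, so we may also assume that $I=\{1,\dots,q\}$. Write $e=e_I$.

Let $\pi\colon W\to X$ and $G$ be as in Definition~\ref{d:adm}, and put $\nu=\ord_G$ and $t_i=\ord_G(Y_i)$. Let $\xi\in\wX$ be the image of the generic point of $G$, let $R=\cO_{\wX,\xi}$, and let $J=\{i:\xi\in E_i\}$. Then $t_i>0$ exactly when $i\in J$, and there is nothing to prove if $J$ is empty. Let $f_i\in R$ be a local equation of $E_i$. By Definition~\ref{d:e}, the ideal $(f_i:i\in J)$ has height at least $|J|-e$. So Proposition~\ref{p:fil} applies to $(f_i)_{i\in J}$ and $\nu$.

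A trivialization of $\cL$ near the image of $\xi$ identifies $H^0(X,\cL^N)$ with a subspace $V_N$ of $R$. Under this identification $H^0(X,\cL^N\otimes\cI_i^m)\subseteq V_N\cap f_i^mR$. Also, each $s\in V_N$ with $\nu(s)\ge m$ pulls back to a section of $\pi^*\cL^N(-mG)$. Therefore \eqref{e:fil} gives
\begin{multline*}
\sum_{i=1}^qt_i\sum_{m\ge1}h^0(X,\cL^N\otimes\cI_i^m)\\
\le(e+1)\Bigl(\sum_{m\ge1}h^0\bigl(W,\pi^*\cL^N(-mG)\bigr)+\gamma\,h^0(X,\cL^N)\Bigr),
\end{multline*}
where $\gamma$ does not depend on $N$. Divide by $Nh^0(X,\cL^N)$ and take the limit inferior. Since $h^0(W,\pi^*\cL^N)/h^0(X,\cL^N)\to1$, we obtain
\[
\sum_{i=1}^qt_i\,\beta(\cL,Y_i)\le(e+1)\,\beta(\pi^*\cL,G).\qedhere
\]
\end{proof}

\section{Weights on Surfaces}\label{s:surf}

In this section $k$ is algebraically closed. We shall compute volumes by slicing along $G$, a technique familiar from Okounkov bodies and from the study of K-stability (see, for example, \cite{AZ}).

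We first recall some facts about a nonsingular projective surface $W$. A big $\RR$-divisor $M$ on $W$ has a Zariski decomposition $M=P(M)+N(M)$. Here $P(M)$ is nef, $N(M)$ is effective, and the components of $N(M)$ are orthogonal to $P(M)$ and have negative definite intersection matrix; see \cite{BKS}. Fix a prime divisor $G$ on $W$. Put $p(M)=P(M)\cdot G$ if $M$ is big, and $p(M)=0$ otherwise.

\begin{lemma}\label{l:zar}
Let $M$ be an $\RR$-divisor on $W$.
\begin{enumerate}
\item[(a)] If $M$ is big, $F$ is effective, and $M-F$ is nef, then $F\ge N(M)$.
\item[(b)] $\vol(M)=2\int_0^\infty p(M-uG)\,du$.
\item[(c)] If $M$ is big and integral and $D$ is a nonzero effective divisor, then
\[
\vol(M)\,\beta(\cO(M),D)=\int_0^\infty\vol(M-aD)\,da.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are well known. For (a), write $F-N(M)=F_1-F_2$ with $F_1$ and $F_2$ effective and without common components. Then $F_2\le N(M)$, so $(F_1-F_2)\cdot F_2=-(M-F)\cdot F_2\le0$. Thus $F_2^2\ge0$, which forces $F_2=0$.

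For (b), the volume is continuous and vanishes outside the big cone. On the big cone it is continuously differentiable, and its derivative at $M$ in the direction $G$ is $2P(M)\cdot G$ \cite[Thm.~A]{BFJ}. Now integrate along the ray $M-uG$.

Part (c) is established in the proof of \cite[Thm.~10.1]{V}.
\end{proof}

\begin{proposition}\label{p:surf}
Let $\rho\colon W\to X'$ be a birational morphism onto a normal complete surface. Let $M$ be the pull-back of a big Cartier divisor on $X'$, and let $D_1,\dots,D_q$ be the pull-backs of nonzero effective Cartier divisors $D_1',\dots,D_q'$. Let $c_1,\dots,c_q\ge0$ satisfy
\begin{equation}\label{e:wts}
\sum_{i:\ \Gamma\subseteq\Supp D_i'}c_i\le1
\qquad\text{and}\qquad
\sum_{i:\ x\in\Supp D_i'}c_i\le2
\end{equation}
for all irreducible curves $\Gamma$ and all closed points $x$ on $X'$. Put $t_i=\ord_GD_i$. Then
\[
\sum_{i=1}^qc_it_i\,\beta(\cO(M),D_i)\le\beta(\cO(M),G).
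\]
\end{proposition}

\begin{proof}
Discard the indices with $t_i=0$. If $\rho(G)$ is a curve, then $\sum c_i\le1$. Also $t_i\beta(\cO(M),D_i)\le\beta(\cO(M),G)$ by Lemma~\ref{l:zar}c, because $D_i\ge t_iG$. So we may assume that $\rho(G)$ is a point $x$. In this case $\sum c_i\le2$.

The curves in $\rho^{-1}(x)$ have negative definite intersection matrix \cite{Mu}. Hence there is an effective $\QQ$-divisor $Z$ supported on $\rho^{-1}(x)$ such that $Z\cdot G=-1$ and $Z\cdot G'=0$ for every other curve $G'\subseteq\rho^{-1}(x)$. Its multiplicity $z$ along $G$ equals $-Z^2$, so $z>0$.

For an $\RR$-divisor $B$ on $W$, remove the components contained in $\rho^{-1}(x)$, and let $d(B)$ be the intersection number of what remains with $Z$. The function $d$ is linear and is nonnegative on effective divisors, and
\begin{equation}\label{e:dZ}
B\cdot Z=d(B)-\ord_GB.
\end{equation}
Pull-backs from $X'$ are orthogonal to $Z$. Thus $M\cdot Z=0$ and $d(D_i)=t_i$.

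For $u\ge0$ and $0\le a\le u/t_i$, define
\[
r(u)=z\,p(M-uG),
\qquad
r_i(a,u)=z\,p\bigl(M-aD_i-(u-at_i)G\bigr).
\]
By parts (b) and (c) of Lemma~\ref{l:zar} and Fubini's theorem,
\begin{align*}
z\vol(M)\,\beta(\cO(M),G)&=2\int_0^\infty u\,r(u)\,du,\\
z\vol(M)\,\beta(\cO(M),D_i)&=2\int_0^\infty\!\!\int_0^{u/t_i}r_i(a,u)\,da\,du.
\end{align*}
It therefore suffices to prove, for each fixed $u\ge0$, that
\begin{equation}\label{e:slice}
\sum_ic_it_i\int_0^{u/t_i}r_i(a,u)\,da\le u\,r(u).
\end{equation}

The divisor occurring in $r_i(a,u)$ is $M-uG$ minus the effective divisor $a(D_i-t_iG)$. If $M-uG$ is not big, then both sides of \eqref{e:slice} vanish. So assume that it is big, and put
\[
P=P(M-uG),\qquad B=M-P=uG+N(M-uG),\qquad r=r(u).
\]
We claim that $P\cdot G'=0$ for every curve $G'\ne G$ in $\rho^{-1}(x)$. This is clear if $G'$ is a component of $N(M-uG)$. Otherwise $G'$ is not a component of $B$, and $0\le P\cdot G'=-B\cdot G'\le0$. The claim and \eqref{e:dZ} give
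\begin{equation}\label{e:r}
r=P\cdot Z=\ord_GB-d(B).
\end{equation}

Let $B_i$ be the part of $B$ supported in $\Supp D_i$, and put $b_i=d(B_i)$. A curve on which $d$ is nonzero meets $\rho^{-1}(x)$ without lying in it, so its image in $X'$ is a curve. The first condition in \eqref{e:wts} now gives
\begin{equation}\label{e:b}
\sum_ic_ib_i\le d(B).
\end{equation}

Suppose that $r_i(a,u)>0$. Let $P'$ be the positive part of $M-aD_i-(u-at_i)G$, and put $B'=M-P'$. Then $B'\ge aD_i$. Since $P'\cdot G>0$, the curve $G$ does not occur in the negative part, so $\ord_GB'=u$. Lemma~\ref{l:zar}a, applied to $M-uG$ and $F=B'-uG$, gives $B'\ge B$. In particular $\ord_GB=u$, and \eqref{e:r} becomes
\begin{equation}\label{e:u}
u=r+d(B).
\end{equation}
The divisors $B-B_i$ and $D_i$ have no common component, so $B'\ge B-B_i+aD_i$ as well. Since $P'$ is nef and $Z\ge zG$, we conclude that
\begin{equation}\label{e:ri}
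r_i(a,u)\le P'\cdot Z=u-d(B')\le\min\{r,\ r+b_i-at_i\}.
\end{equation}

If $r_i(a,u)=0$ for all $i$ and $a$, then \eqref{e:slice} is trivial. Otherwise \eqref{e:u} holds, and \eqref{e:ri} gives, for every $i$,
\[
t_i\int_0^{u/t_i}r_i(a,u)\,da
\le\int_0^{r+b_i}\min\{r,\ r+b_i-y\}\,dy=rb_i+\frac{r^2}2.
\]
Multiply by $c_i$ and sum over $i$. By \eqref{e:b} and the bound $\sum c_i\le2$, the result is at most $r\,d(B)+r^2=ur$. This proves \eqref{e:slice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adm}b]
Rescale $\bc$ so that $\Delta(\bc)=1$, and let $W$ and $G$ be as in Definition~\ref{d:adm}. The map $W\to\wX$ factors through the normalization $X'$ of $\wX$. Let $D_i'$ be the pull-back of $E_i$ to $X'$, and choose $M$ as in Proposition~\ref{p:surf} with $\cO(M)\cong\pi^*\cL$. Since $X'\to\wX$ is finite, \eqref{e:wts} holds. Sections of $\cL^N\otimes\cI_i^m$ pull back to sections of $\pi^*\cL^N(-mD_i)$, so $\beta(\cL,Y_i)\le\beta(\pi^*\cL,D_i)$. Proposition~\ref{p:surf} now gives \eqref{e:adm}.
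\end{proof}

\section{Conclusion of the Proofs}\label{s:end}

We need Theorem~\ref{t:V} only for the components of a simple normal crossings divisor on a nonsingular projective variety. This case is due to \cite{RV}; for the exceptional set in the analytic part, see \cite[Thm.~0.2 and Remark~0.3]{V}.

\begin{proof}[Proof of Theorem~\ref{t:gen}]
By Chow's lemma and resolution of singularities, there is a nonsingular projective model $\pi\colon W\to X$ dominating $\wX$ on which the pull-back of $\sum E_i$ has simple normal crossings support. Let $G_1,\dots,G_p$ be its components. In the arithmetic case it suffices to prove the assertion over a finite extension of $k$, with $S$ replaced by the set of places above it. So we may assume that the $G_j$ are geometrically integral.

Let $Z_0\subset X$ be a proper closed subset that contains all the $Y_i$ and outside of which $\pi$ is an isomorphism. Choose nonnegative Weil functions for the $G_j$. At each place under consideration, and outside $\pi^{-1}(Z_0)$, we have
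\[
\lambda_{Y_i}\circ\pi=\sum_{j=1}^p\ord_{G_j}(Y_i)\,\lambda_{G_j}+O(1).
\]
Applying \eqref{e:adm} to each $G_j$ and each $\bc\in\mathscr A$ gives
\[
\max_{\bc\in\mathscr A}\sum_{i=1}^qc_i\beta(\cL,Y_i)\,\lambda_{Y_i}\circ\pi
\le\sum_{j=1}^p\beta(\pi^*\cL,G_j)\,\lambda_{G_j}+O(1).
\]

Points of $X(k)\setminus Z_0$ lift to $W$, and so do holomorphic curves whose image is not contained in $Z_0$. Sum the last inequality over $S$, or integrate it over the circle of radius $r$. Then apply Theorem~\ref{t:V} to $W$, $\pi^*\cL$, and $G_1,\dots,G_p$, with $\epsilon/2$ in place of $\epsilon$. Let $Z$ be the union of $Z_0$ and the image of the resulting exceptional set. Outside $Z$, the two expressions in Theorem~\ref{t:gen} are then bounded by
\[
(1+\epsilon/2)h_\cL(x)+O(1)
\qquad\text{and}\qquad
(1+\epsilon/2)T_{f,\cL}(r)+O(1),
\]
the second in the sense of $\leexc$.

It remains to absorb the bounded terms. By Kodaira's lemma, some positive multiple of $\pi^*\cL$ is the sum of an ample divisor and an effective divisor. Enlarge $Z$ to contain the image of the effective one. By Northcott's theorem, only finitely many points of $X(k)\setminus Z$ have $h_\cL$ below any given bound, and we add these points to $Z$. In the analytic case, $T_{f,\cL}(r)\to\infty$ for every nonconstant $f$ with $f(\CC)\not\subseteq Z$. In both cases the remaining $\epsilon/2$ takes care of the constants.
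\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:surf}]
Let $\mathscr A$ consist of the single vector $(1,\dots,1)/(e+1)$ or $\bc/\Delta(\bc)$, respectively. This vector is admissible by Theorem~\ref{t:adm}. Apply Theorem~\ref{t:gen}, with $\epsilon$ and $C$ rescaled.
\end{proof}

\section{Bounds for the Excess}\label{s:exc}

The excess can be estimated without constructing $\wX$. For a point $x\in Y_i$, not necessarily closed, let $\ell_x(Y_i)$ be the \textbf{analytic spread} of $(\cI_i)_x$. This is the dimension of the ring $\bigoplus_{m\ge0}(\cI_i^m)_x\otimes_{\cO_{X,x}}k(x)$. Thus the blowing-up of $Y_i$ has a fiber of dimension $\ell_x(Y_i)-1$ over $x$.

\begin{proposition}\label{p:bounds}
Let $e$ be the excess of $Y_1,\dots,Y_q$, and let $e'\in\NN$.
\begin{enumerate}
\item[(a)] If no point lies on more than $\ell$ of the $Y_i$, then $e+1\le\ell$.
\item[(b)] If $\sum_{i:\,x\in Y_i}\ell_x(Y_i)\le\dim\cO_{X,x}+e'$ for all $x$ lying on at least two of the $Y_i$, then $e\le e'$.
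\item[(c)] Suppose that each $\cI_i$ is locally generated by $r_i$ elements, and that every nonempty intersection $\bigcap_{i\in I}Y_i$ with $|I|\ge2$ has codimension at least $\sum_{i\in I}r_i-e'$. Then $e\le e'$.
\item[(d)] If $Y_1,\dots,Y_q$ weakly intersect properly, then $e=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because the intersections in Definition~\ref{d:e} have codimension at least $1$.

For (b), let $\xi\in\wX$ lie over $x\in X$, and put $I=\{i:\xi\in E_i\}=\{i:x\in Y_i\}$. It suffices to show that $|I|-\dim\cO_{\wX,\xi}\le e'$. This is clear when $|I|\le1$, so let $|I|\ge2$. Over a neighborhood of $x$, the scheme $\wX$ is closed in the fiber product of the blowings-up of the $Y_i$ with $i\in I$. Hence
\[
\dim\cO_{X,x}-\dim\cO_{\wX,\xi}
=\operatorname{tr.deg}_{k(x)}k(\xi)
\le\sum_{i\in I}\bigl(\ell_x(Y_i)-1\bigr),
\]
and the required bound follows.

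Part (c) follows from (b), since $\ell_x(Y_i)\le r_i$.

For (d), let $x$ lie on at least two of the $Y_i$, and let $r_i$ be the length of the $i$th block of the regular sequence at $x$. Then $(\cI_i)_x$ is the extension of a monomial ideal $J\subset k[u_1,\dots,u_{r_i}]$ under a map that sends $\mathfrak n=(u_1,\dots,u_{r_i})$ into the maximal ideal of $\cO_{X,x}$. So the ring defining $\ell_x(Y_i)$ is a quotient of $k(x)\otimes_k\bigoplus_mJ^m/\mathfrak nJ^m$. The latter ring has dimension at most $r_i$, because the fibers of a blowing-up of $\mathbb A^{r_i}$ have dimension less than $r_i$. Therefore $\sum\ell_x(Y_i)\le\sum r_i\le\dim\cO_{X,x}$, and (b) applies with $e'=0$.
\end{proof}

\begin{remark}
A family of excess $e$ need not be a union of $e+1$ properly intersecting subfamilies, even locally. So Theorem~\ref{t:main} cannot be obtained by partitioning the family and applying Theorem~\ref{t:V} to each part. For example, let $n\ge2$ and consider the hypersurface
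\[
\sum_{i=0}^n\ \prod_{j\ne i}u_j=0
\]
in $\mathbb A^{n+1}$. Any $p\ge2$ of the $n+1$ Cartier divisors $u_i=0$ meet in codimension $p-1$. No two of them intersect properly, so a partition would need $n+1$ parts, whereas $e+1=2$.
\end{remark}

\section{An Example: Fibers of a Projection}\label{s:ex}

\begin{proposition}\label{p:sharp}
Let $n\ge1$ and $e\ge0$. There are a nonsingular projective variety of dimension $n$, an ample line sheaf on it, and a family of Cartier divisors of excess $e$, for which both parts of Theorem~\ref{t:main} become false if $e+1$ is replaced by a smaller number.
\end{proposition}

\begin{proof}
Let $X=\PP^1\times\PP^{n-1}$ and $\cL=\cO(1,1)$. Let $F_0$ and $F_\infty$ be the fibers over $0$ and $\infty$ of the projection to $\PP^1$. Take the $2(e+1)$ divisors $jF_0$ and $jF_\infty$, for $1\le j\le e+1$. Their excess is $e$. For either fiber $F$,
\[
\beta(\cL,jF)=\lim_{N\to\infty}\frac{\sum_{m\ge1}\max\{N+1-jm,\,0\}}{N(N+1)}=\frac1{2j}.
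\]
So the left-hand side of \eqref{e:maina} equals
\[
\frac{e+1}2\bigl(m_S(F_0,x)+m_S(F_\infty,x)\bigr)+O(1),
\]
and likewise for \eqref{e:mainb}.

Given a proper closed subset $Z\subset X$, choose $y\in\PP^{n-1}(k)$ with $\PP^1\times\{y\}\not\subseteq Z$. In the arithmetic case, let $S$ contain the archimedean places and the places above $2$. All but finitely many of the points $x_l=([1:2^l],y)$, $l\in\NN$, lie outside $Z$. Both $m_S(F_0,x_l)$ and $m_S(F_\infty,x_l)$ equal $h_\cL(x_l)+O(1)$, and $h_\cL(x_l)\to\infty$. Thus the left-hand side of \eqref{e:maina} is $(e+1)h_\cL(x_l)+O(1)$. In the analytic case, the curve $f(w)=([1:\exp w],y)$ gives $(e+1)T_{f,\cL}(r)+O(1)$ in the same way.
\end{proof}

These divisors are in $(n+e)$-subgeneral position, which proves the last assertion of Corollary~\ref{c:sub}. They also have $\Delta(1,\dots,1)=e+1$, so for $n=2$ they attain the bound in Theorem~\ref{t:surf}.

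\begin{thebibliography}{Boucksom et al.\ 2009}

\bibitem[Abban and Zhuang 2022]{AZ}
Abban, H. and Zhuang, Z.,
K-stability of Fano varieties via admissible flags.
\emph{Forum Math. Pi} 10 (2022), e15.

\bibitem[Autissier 2011]{A}
Autissier, P.,
Sur la non-densit\'e des points entiers.
\emph{Duke Math. J.} 158 (2011), pp.~13--27.

\bibitem[Bauer et al.\ 2004]{BKS}
Bauer, T., K\"uronya, A., and Szemberg, T.,
Zariski chambers, volumes, and stable base loci.
\emph{J. Reine Angew. Math.} 576 (2004), pp.~209--233.

\bibitem[Blum and Jonsson 2020]{BJ}
Blum, H. and Jonsson, M.,
Thresholds, valuations, and K-stability.
\emph{Adv. Math.} 365 (2020), 107062.

\bibitem[Boucksom et al.\ 2009]{BFJ}
Boucksom, S., Favre, C., and Jonsson, M.,
Differentiability of volumes of divisors and a problem of Teissier.
\emph{J. Algebraic Geom.} 18 (2009), pp.~279--308.

\bibitem[Goto and Shimoda 2004]{GS}
Goto, S. and Shimoda, Y.,
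Parametric decomposition of powers of ideals versus regularity of sequences.
\emph{Proc. Amer. Math. Soc.} 132 (2004), pp.~929--933.

\bibitem[He and Ru 2019]{HR}
He, Y. and Ru, M.,
A generalized subspace theorem for closed subschemes in subgeneral position.
arXiv:1910.07966 (2019).

\bibitem[Heier and Levin 2025]{HL}
Heier, G. and Levin, A.,
A Schmidt--Nochka theorem for closed subschemes in subgeneral position.
\emph{J. Reine Angew. Math.} 819 (2025), pp.~205--229.

\bibitem[Heinzer et al.\ 1995]{HRS}
Heinzer, W., Ratliff, L. J., Jr., and Shah, K.,
Parametric decomposition of monomial ideals, I.
\emph{Houston J. Math.} 21 (1995), pp.~29--52.

\bibitem[Huang et al.\ 2024]{HLX}
Huang, K., Levin, A., and Xiao, Z.,
A new Diophantine approximation inequality on surfaces and its applications.
arXiv:2406.18879 (2024).

\bibitem[Matsumura 1986]{M}
Matsumura, H.,
\emph{Commutative Ring Theory},
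Cambridge University Press, Cambridge, 1986.

\bibitem[Mumford 1961]{Mu}
Mumford, D.,
The topology of normal singularities of an algebraic surface and a criterion for simplicity.
\emph{Publ. Math. IH\'ES} 9 (1961), pp.~5--22.

\bibitem[Roberts 1976]{Ro}
Roberts, P.,
Two applications of dualizing complexes over local rings.
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 9 (1976), pp.~103--106.

\bibitem[Ru and Vojta 2020]{RV}
Ru, M. and Vojta, P.,
A birational Nevanlinna constant and its consequences.
\emph{Amer. J. Math.} 142 (2020), pp.~957--991.

\bibitem[Ru and J.~Wang 2017]{RW17}
Ru, M. and Wang, J. T.-Y.,
A subspace theorem for subvarieties.
\emph{Algebra Number Theory} 11 (2017), pp.~2323--2337.

\bibitem[Ru and J.~Wang 2021]{RW22}
Ru, M. and Wang, J. T.-Y.,
The Ru--Vojta result for subvarieties.
arXiv:2103.02775 (2021).

\bibitem[Ru and Z.~Wang 2026]{RZW}
Ru, M. and Wang, Z.,
The Nochka--Cartan theorem for divisors on projective varieties.
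arXiv:2612.27923 (2026).

\bibitem[Silverman 1987]{S}
Silverman, J. H.,
Arithmetic distance functions and height functions in Diophantine geometry.
\emph{Math. Ann.} 279 (1987), pp.~193--216.

\bibitem[Vojta 2023]{V}
Vojta, P.,
Birational Nevanlinna constants, beta constants, and Diophantine approximation to closed subschemes.
\emph{J. Th\'eor. Nombres Bordeaux} 35 (2023), pp.~17--61; arXiv:2008.00405.

\end{thebibliography}

\end{document}
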